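\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\bm}{\mathbf m}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
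\DeclareMathOperator{\ddim}{\mathbf{dim}}

\title[Generic variables and standard monomials]{Generic variables and standard monomials in acyclic cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cA(Q)$ be the coefficient-free cluster algebra of an acyclic quiver $Q$. We give a short proof that Dupont's generic variables form a $\Z$-basis of $\cA(Q)$. By computing one Euler characteristic in two ways, we write the Caldero-Chapoton character of any representation as a standard monomial plus explicit lower terms. The basis theorem follows by unitriangularity. The proof uses only the Laurent phenomenon and the basic properties of the Euler characteristic.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The construction of bases has been a central problem about cluster algebras since Fomin and Zelevinsky defined them in \cite{FZ}. For the cluster algebra $\cA(Q)$ of an acyclic quiver $Q$, natural candidates come from the Caldero-Chapoton map \cite{CC}, which attaches a Laurent polynomial $X_M$ to each representation $M$ of $Q$.

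In \cite{Dupont}, Dupont considered the values of this map on general representations and called them \emph{generic variables}. His main theorem says that they form a $\Z$-basis of $\cA(Q)$ when $Q$ is affine and all quivers reflection-equivalent to $Q$ satisfy an identity called the \emph{difference property}. He verified this identity in type $\tilde{\mathbb A}$, and Ding, Xiao and Xu verified it in all affine types \cite{DXX}. These proofs go through cluster multiplication formulas, the structure of tubes and reflection functors.

Later, Geiss, Leclerc and Schr\"oer treated all acyclic quivers by identifying the generic variables with specializations of dual semicanonical basis elements \cite{GLS}. Qin obtained generic bases in acyclic quantum cluster algebras \cite{Qin1} from perverse sheaves on graded quiver varieties, building on \cite{Nakajima,KQ}. Under a full rank assumption, he also derived them from a general tropical criterion, and showed that in the acyclic case the representations need not be generic \cite{Qin2}. Recently, Chen, Ding and Xu gave a short proof that all quantum characters belong to the specialized quantum cluster algebra \cite{CDX}. It relies on the quantum cluster multiplication theorem and on the equality of that algebra with its upper bound.

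The purpose of this article is to prove the basis theorem directly from the definition of $X_M$, for every acyclic quiver. A graded subspace $U$ of $M$ is a subrepresentation exactly when a certain linear form $\lambda$ vanishes. The set $\{\lambda=1\}$ is empty if $\lambda=0$ and is an affine space otherwise, so its Euler characteristic detects subrepresentations. Summing over $U$ first, we obtain $X_M$ as a polynomial in the initial cluster variables and their first mutations. This one formula shows that the generic variables lie in $\cA(Q)$, span it over $\Z$ and are linearly independent. No cluster category, multiplication formula, classification of representations or rank assumption is needed.

The earlier work closest to this argument is that of Nakajima \cite{Nakajima} and Kimura and Qin \cite{KQ}, who relate quiver Grassmannians to graded quiver varieties by the Fourier-Sato-Deligne transform. The duality behind Lemma \ref{lem:hyperplane} is the one used there. We replace the transform of sheaves by the Euler characteristic of a hyperplane section, as in the Radon transform of constructible functions \cite{Schapira}. Triangular comparisons between characters and products of characters of simple modules already occur in \cite{DXX}. The standard monomial basis is due to Berenstein, Fomin and Zelevinsky \cite{BFZ}.

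Section \ref{sec:background} gives the definitions and statements. Section \ref{sec:standard} reproves the facts we need about standard monomials, and a reader who knows \cite{BFZ} can skip it. The new argument is in Section \ref{sec:generic}. Section \ref{sec:examples} works out two affine examples.

\section{Background and main results}\label{sec:background}

Throughout, $Q$ is a finite quiver with no oriented cycle. We number its vertices $Q_0=\{1,\dots,n\}$ so that $i<j$ for every arrow $i\to j$. Sums and products over arrows count multiple arrows with their multiplicity. Vector spaces and varieties are over $\C$.

For $\bd\in\Z^n$ we put $|\bd|=\sum_i d_i$ and $[\bd]_+=(\max(d_i,0))_i$, and we write $\mathbf x^{\bd}=\prod_i x_i^{d_i}$. Vectors are compared componentwise.

\subsection{The cluster algebra}

Let $\bu=(u_1,\dots,u_n)$ be indeterminates. The cluster algebra $\cA(Q)$ is the subring of $\Q(\bu)$ generated by all clusters obtained from the seed $(Q,\bu)$ by iterated mutation. Mutation of this seed at $i$ replaces $u_i$ by
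\[
u_i'=p_i+q_i,\qquad\text{where}\quad
p_i=\frac1{u_i}\prod_{i\to j}u_j
\quad\text{and}\quad
q_i=\frac1{u_i}\prod_{j\to i}u_j .
\]
Mutation at $i$ does not change the exchange relation at a vertex which is not adjacent to $i$. So if $N\subset Q_0$ consists of pairwise non-adjacent vertices, then replacing $u_i$ by $u_i'$ for all $i\in N$ gives a cluster.

The only theorem on cluster algebras that we use is the \emph{Laurent phenomenon}.

\begin{theorem}[{\cite[Theorem 3.1]{FZ}}]\label{thm:laurent}
Every element of $\cA(Q)$ is a Laurent polynomial with integer coefficients in the variables of any given cluster.
\end{theorem}

\subsection{Euler characteristics}

Let $\chi$ be the Euler characteristic with compact support. We use the following standard properties (see \cite{MacPherson} or \cite[Section 4.1]{Dimca}).
\begin{enumerate}
\item[(E1)] $\chi$ is additive on finite partitions into constructible sets and multiplicative on products. An affine space has $\chi=1$.
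\item[(E2)] If $f:Y\to Z$ is a morphism of varieties, then $z\mapsto\chi(f^{-1}(z))$ is a constructible function. If it has constant value $c$ on a constructible subset $Z'$, then $\chi(f^{-1}(Z'))=c\,\chi(Z')$.
\end{enumerate}

For a $Q_0$-graded vector space $W$, let $G_{\be}(W)$ be the variety of graded subspaces of dimension vector $\be$. It is a product of ordinary Grassmannians. If $\ddim W=\bc$, counting Schubert cells gives $\chi(G_{\be}(W))=\prod_i\binom{c_i}{e_i}$. Hence, by the binomial theorem,
\begin{equation}\label{eq:binomial}
\sum_{\be}\chi(G_{\be}(W))\,\bp^{\be}\bq^{\bc-\be}=(\bu')^{\bc}.
\end{equation}

\subsection{The Caldero-Chapoton map}

Let $\bd\in\N^n$ and let $V=\bigoplus_i V_i$ be a graded space of dimension vector $\bd$. A representation of $Q$ on $V$ is a point $M=(M_\alpha)$ of
\[
\rep(Q,\bd)=\bigoplus_{\alpha:i\to j}\Hom(V_i,V_j).
\]
The \emph{quiver Grassmannian} $\Gr_{\be}(M)\subset G_{\be}(V)$ consists of the subrepresentations, that is, of the $U$ with $M_\alpha(U_i)\subset U_j$ for all $\alpha:i\to j$. The value of the \emph{Caldero-Chapoton map} on $M$ is
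\[
X_M=\sum_{\be}\chi(\Gr_{\be}(M))\prod_k
u_k^{-\langle\be,\varepsilon_k\rangle-\langle\varepsilon_k,\bd-\be\rangle},
\]
where $(\varepsilon_k)$ is the standard basis of $\Z^n$ and $\langle\ba,\bb\rangle=\sum_i a_ib_i-\sum_{i\to j}a_ib_j$ is the Euler form (see \cite{CC} and \cite[Section 1.3]{Dupont}). The exponent of $u_k$ is $-d_k+\sum_{i\to k}e_i+\sum_{k\to j}(d_j-e_j)$, so the definition reads
\begin{equation}\label{eq:CC}
X_M=\sum_{\be}\chi(\Gr_{\be}(M))\,\bp^{\be}\bq^{\bd-\be}.
\end{equation}

Apply (E2) to the projections $\{(M,U):U\in\Gr_{\be}(M)\}\to\rep(Q,\bd)$. It shows that $M\mapsto X_M$ is constructible, and therefore constant on a dense open subset of $\rep(Q,\bd)$.

\begin{definition}[\cite{Dupont}]
For $\bd\in\N^n$, the \emph{generic variable} $X_{\bd}$ is this constant value. For $\bd\in\Z^n$, it is $X_{\bd}=\bu^{[-\bd]_+}X_{[\bd]_+}$. We write $\cB'(Q)=\{X_{\bd}:\bd\in\Z^n\}$.
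\end{definition}

\subsection{Main results}

The trace pairing identifies the dual of $\rep(Q,\bd)$ with
\[
E=\bigoplus_{\alpha:i\to j}\Hom(V_j,V_i).
\]
For $g=(g_\alpha)\in E$, define graded subspaces $I(g)$ and $K(g)$ of $V$ by
\[
I(g)_k=\sum_{\alpha:k\to j}\im g_\alpha,
\qquad
K(g)_k=\bigcap_{\alpha:i\to k}\ker g_\alpha .
\]
Here an empty sum is $0$ and an empty intersection is $V_k$. For $M\in\rep(Q,\bd)$ and $\ba,\bb\in\N^n$, put
\begin{align*}
H_M&=\Big\{g\in E:\ \sum_\alpha\tr(M_\alpha g_\alpha)=1\Big\},\\
H_M^{\ba,\bb}&=\big\{g\in H_M:\ I(g)\subset K(g),\ \ddim I(g)=\ba,\ \ddim V/K(g)=\bb\big\}.
\end{align*}
The sets $H_M^{\ba,\bb}$ are defined by polynomial equations and rank conditions, so they are locally closed.

\begin{theorem}\label{thm:expansion}
For every $M\in\rep(Q,\bd)$,
\begin{equation}\label{eq:expansion}
X_M=(\bu')^{\bd}-\sum_{\ba,\bb}\chi\big(H_M^{\ba,\bb}\big)\,\bp^{\ba}\bq^{\bb}\,(\bu')^{\bd-\ba-\bb},
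\end{equation}
where the sum is over the pairs with $H_M^{\ba,\bb}\neq\emptyset$. For each such pair, $0\neq\ba+\bb\leq\bd$ and $\bp^{\ba}\bq^{\bb}\in\Z[\bu]$.
\end{theorem}

\begin{theorem}\label{thm:basis}
Let $Q$ be any acyclic quiver. For each $\bd\in\Z^n$, choose a representation $M_{\bd}$ of dimension vector $[\bd]_+$. Then the elements
\[
\bu^{[-\bd]_+}X_{M_{\bd}},\qquad \bd\in\Z^n,
\]
form a $\Z$-basis of $\cA(Q)$. In particular, $\cB'(Q)$ is a $\Z$-basis of $\cA(Q)$.
\end{theorem}

For affine $Q$, the last assertion is the main theorem of \cite{Dupont} (Theorems 4.20 and 4.21 there), with the hypothesis on the difference property removed.

\section{Standard monomials}\label{sec:standard}

The \emph{standard monomials} are the monomials in $\bu$ and $\bu'$ which contain no product $u_iu_i'$, namely
\[
s_{\bd}=\bu^{[-\bd]_+}(\bu')^{[\bd]_+},\qquad \bd\in\Z^n .
\]
Put $\ell(\bd)=|[\bd]_+|$. The ring $L=\Z[\bu,\bu']$ is the increasing union of the $\Z[\bu]$-modules
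\[
F_r=\sum_{\bc\in\N^n,\ |\bc|\leq r}\Z[\bu]\,(\bu')^{\bc},\qquad F_{-1}=0.
\]
The next two lemmas are contained in \cite[Theorems 1.16 and 1.20]{BFZ}. We prove the first by leading terms, as in \cite{BFZ}, and the second by Muller's localization argument \cite{Muller}.

\begin{lemma}\label{lem:standard}
The $s_{\bd}$ with $\ell(\bd)\leq r$ form a $\Z$-basis of $F_r$.
\end{lemma}

\begin{proof}
A non-standard monomial $\bu^{\ba}(\bu')^{\bc}$ with $|\bc|\leq r$ has a factor $u_iu_i'\in\Z[\bu]$, so it lies in $F_{r-1}$. By induction on $r$, the given elements span $F_r$.

Order the Laurent monomials in $\bu$ lexicographically, comparing the exponents of $u_1$ first. The smallest monomial of $u_i'$ is $u_i^{-1}$ if no arrow ends at $i$, and is $p_i$ otherwise. In both cases it is $u_i^{-1}$ times a monomial in the $u_j$ with $j>i$. So the exponent of $u_i$ in the smallest monomial of $s_{\bd}$ is $-d_i$ plus a function of $d_1,\dots,d_{i-1}$. This monomial therefore determines $\bd$, and the $s_{\bd}$ are linearly independent.
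\end{proof}

\begin{lemma}\label{lem:generation}
$\cA(Q)=L$.
\end{lemma}

\begin{proof}
Clearly $L\subset\cA(Q)$. Fix $y\in\cA(Q)$. For $T\subset Q_0$, let $L_T=L[u_j^{-1}:j\notin T]$. We show that $y\in L_T$ by induction on $|T|$. The case $T=Q_0$ gives the lemma.

Suppose first that no arrow has both ends in $T$. This includes the case $T=\emptyset$. The ring $R=\Z[u_j^{\pm1}:j\notin T]$ contains $f_i=u_iu_i'$ for all $i\in T$. By Theorem \ref{thm:laurent}, we can write $y=\sum_{\bm\in\Z^T}c_{\bm}\bu^{\bm}$ with $c_{\bm}\in R$. For any $N\subset T$,
\begin{equation}\label{eq:term}
c_{\bm}\bu^{\bm}
=\Big(c_{\bm}\prod_{i\in N}f_i^{m_i}\Big)
\prod_{i\in N}(u_i')^{-m_i}\prod_{i\in T\setminus N}u_i^{m_i}.
\end{equation}
The factor in large parentheses lies in the fraction field of $R$, and the Laurent monomials following it are distinct for distinct $\bm$. By Theorem \ref{thm:laurent} for the cluster obtained by mutating at the vertices of $N$, this factor lies in $R$. Taking $N=\{i\in T:m_i<0\}$ in \eqref{eq:term} gives $c_{\bm}\bu^{\bm}\in L_T$. Hence $y\in L_T$.

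Otherwise, choose an arrow $i\to j$ with both ends in $T$ and with $j$ maximal. Every arrow starting at $j$ ends outside $T$, so
\[
\prod_{j\to k}u_k=u_ju_j'-\prod_{k\to j}u_k
\]
is a unit of $L_T$. The right-hand side lies in the ideal generated by $u_i$ and $u_j$. Thus $u_i^t$ and $u_j^t$ generate the unit ideal of $L_T$ for every $t\geq1$. By the induction hypothesis for $T\setminus\{i\}$ and $T\setminus\{j\}$, both $u_i^ty$ and $u_j^ty$ lie in $L_T$ for large $t$. Hence $y\in L_T$.
\end{proof}

\section{Generic variables as a basis}\label{sec:generic}

\subsection{Two lemmas of linear algebra}

Fix $M\in\rep(Q,\bd)$.

\begin{lemma}\label{lem:hyperplane}
Let $U$ be a graded subspace of $V$. The set $\{g\in H_M: I(g)\subset U\subset K(g)\}$ is empty if $U$ is a subrepresentation of $M$, and is a non-empty affine space otherwise.
\end{lemma}

\begin{proof}
The condition $I(g)\subset U\subset K(g)$ says that, for each arrow $\alpha:i\to j$, the map $g_\alpha$ is induced by a map $h_\alpha:V_j/U_j\to U_i$. Let $\overline M_\alpha:U_i\to V_j/U_j$ be induced by $M_\alpha$. Then $\tr(M_\alpha g_\alpha)=\tr(\overline M_\alpha h_\alpha)$, so our set is given by the equation
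\[
\sum_\alpha\tr(\overline M_\alpha h_\alpha)=1
\qquad\text{in}\quad\bigoplus_{\alpha:i\to j}\Hom(V_j/U_j,U_i).
\]
The trace pairing is non-degenerate. So the linear form on the left is zero exactly when all $\overline M_\alpha$ vanish, that is, when $U$ is a subrepresentation.
\end{proof}

\begin{lemma}\label{lem:monomial}
Let $g\in E$, $\ba=\ddim I(g)$ and $\bb=\ddim V/K(g)$. Then $\bp^{\ba}\bq^{\bb}\in\Z[\bu]$.
\end{lemma}

\begin{proof}
For $\alpha:i\to j$ we have $\im g_\alpha\subset I(g)_i$ and $K(g)_j\subset\ker g_\alpha$, so $\rk g_\alpha\leq\min(a_i,b_j)$. Hence, for each vertex $k$,
\[
a_k\leq\sum_{\alpha:k\to j}\rk g_\alpha\leq\sum_{k\to j}b_j
\qquad\text{and}\qquad
b_k\leq\sum_{\alpha:i\to k}\rk g_\alpha\leq\sum_{i\to k}a_i .
\]
The exponent of $u_k$ in $\bp^{\ba}\bq^{\bb}$ is $\sum_{i\to k}a_i+\sum_{k\to j}b_j-a_k-b_k$, which is therefore non-negative.
\end{proof}

\subsection{The expansion formula}

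\begin{proof}[Proof of Theorem \ref{thm:expansion}]
We apply (E1) and (E2) to the two projections of the variety
\[
Z_{\be}=\{(U,g)\in G_{\be}(V)\times H_M:\ I(g)\subset U\subset K(g)\}.
\]
Lemma \ref{lem:hyperplane} describes the fibres of the first projection, and gives
\[
\chi(Z_{\be})=\chi(G_{\be}(V))-\chi(\Gr_{\be}(M)).
\]
The fibre of the second projection over $g$ is empty unless $g$ lies in some $H_M^{\ba,\bb}$. In that case it is $G_{\be-\ba}(K(g)/I(g))$, and $K(g)/I(g)$ has dimension vector $\bd-\ba-\bb$. Writing $\C^{\bc}$ for a graded space of dimension vector $\bc$, we get
\[
\chi(\Gr_{\be}(M))=\chi(G_{\be}(V))
-\sum_{\ba,\bb}\chi\big(H_M^{\ba,\bb}\big)\,\chi\big(G_{\be-\ba}(\C^{\bd-\ba-\bb})\big).
\]
Multiply this equality by
\[
\bp^{\be}\bq^{\bd-\be}=\bp^{\ba}\bq^{\bb}\cdot\bp^{\be-\ba}\bq^{(\bd-\ba-\bb)-(\be-\ba)}
\]
and sum over $\be$. By \eqref{eq:binomial} and \eqref{eq:CC}, the result is \eqref{eq:expansion}.

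Finally, let $g\in H_M^{\ba,\bb}$. Since $0\notin H_M$, we have $g\neq0$ and so $\ba\neq0$. The inclusion $I(g)\subset K(g)$ gives $\ba+\bb\leq\bd$, and Lemma \ref{lem:monomial} gives $\bp^{\ba}\bq^{\bb}\in\Z[\bu]$.
\end{proof}

\subsection{The basis theorem}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
Put $Y_{\bd}=\bu^{[-\bd]_+}X_{M_{\bd}}$. Applying Theorem \ref{thm:expansion} to $M_{\bd}$ and multiplying by $\bu^{[-\bd]_+}$, we find
\[
Y_{\bd}\in s_{\bd}+F_{\ell(\bd)-1}.
\]
By Lemma \ref{lem:standard}, the classes of the $Y_{\bd}$ with $\ell(\bd)=r$ thus form a $\Z$-basis of $F_r/F_{r-1}$. By induction on $r$, the $Y_{\bd}$ with $\ell(\bd)\leq r$ form a $\Z$-basis of $F_r$. The union of the $F_r$ is $\cA(Q)$ by Lemma \ref{lem:generation}, which proves the first assertion. If each $M_{\bd}$ is chosen general, then $Y_{\bd}=X_{\bd}$.
\end{proof}

\section{Examples}\label{sec:examples}

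Suppose that $\bd=(1,\dots,1)$, so that all $M_\alpha$ and $g_\alpha$ are scalars. Then $I(g)$ and $K(g)$ depend only on the support $S=\{\alpha:g_\alpha\neq0\}$, and $I(g)\subset K(g)$ means that $S$ contains no path of length two.

Consider the points of $H_M$ with a given non-empty support $S$. If $M_\alpha=0$ for some $\alpha\in S$, this set has a factor $\C^*$, so its Euler characteristic is $0$. Otherwise its Euler characteristic is $(-1)^{|S|-1}$, as one sees by eliminating one coordinate and using induction.

\begin{example}
Let $Q$ be the Kronecker quiver $1\rightrightarrows2$ and let $\delta=(1,1)$. If the two maps of $M$ are not both zero, then $H_M=H_M^{\varepsilon_1,\varepsilon_2}$ is an affine line. Since $p_1q_2=u_1u_2$, formula \eqref{eq:expansion} gives
\[
X_\delta=u_1'u_2'-u_1u_2=\frac{1+u_1^2+u_2^2}{u_1u_2}.
\]
\end{example}

\begin{example}
Let $Q$ be of type $\tilde{\mathbb A}_{2,1}$, with arrows $\alpha:1\to2$, $\beta:2\to3$ and $\gamma:1\to3$, and let $\delta=(1,1,1)$. There are five possible supports $S$. When $M$ is non-zero on every arrow of $S$, the contribution of $S$ to \eqref{eq:expansion} is as follows.
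\[
\begin{array}{|c|l|}
\hline
S&\text{contribution}\\
\hline
\{\alpha\}&-p_1q_2u_3'=-1-u_1u_2\\
\{\beta\}&-p_2q_3u_1'=-1-u_2u_3\\
\{\gamma\}&-p_1q_3u_2'=-u_1u_2-u_2u_3\\
\{\alpha,\gamma\}&p_1q_2q_3=u_1u_2\\
\{\beta,\gamma\}&p_1p_2q_3=u_2u_3\\
\hline
\end{array}
\]
For general $M$ all five occur, so
\[
X_\delta=u_1'u_2'u_3'-u_1u_2-u_2u_3-2
=\frac{u_1+u_3+u_1^2u_2+u_2u_3^2}{u_1u_2u_3}.
\]
If $M$ vanishes on $\alpha$ only, or on $\beta$ only, then two contributions with sum $-1$ disappear, and $X_M=X_\delta+1$. These are the two indecomposable representations of dimension vector $\delta$ in the exceptional tube, so we recover the difference property for this quiver \cite[Section 3.3]{Dupont}.
\end{example}

\end{document}
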